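\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,url}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbf{1}_{\mathbb{P}}}

\title{Strings of congruent primes to large moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G(X)=\log X(\log_2X)^2\log_4X/(\log_3X)^2$, the order of the longest gaps known to occur between primes up to $X$. We prove that for large $X$, every $q\le c\,\G(X)$ and every $a$ coprime to $q$, there are consecutive primes $p_r\equiv p_{r+1}\equiv a \bmod q$ in $(X,3X]$ with $p_{r+1}-p_r\le 246q$. A similar result holds for $m+1$ consecutive primes, uniformly in $m$. The range previously treated was $q\le(\log X)^{1-\epsilon}$. For almost all $q$ we lower $246q$ to $8q$.
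\end{abstract}

\maketitle

\section{Introduction}

Write $p_r$ for the $r$th prime and $\log_j$ for the $j$-fold logarithm, and let $(q,a)=1$. Shiu \cite{Sh} showed that the class $a\bmod q$ contains arbitrarily long strings of consecutive primes. Freiberg \cite{F1}, using the sieve of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}, proved that for fixed $q$ and $\epsilon>0$ there are infinitely many $r$ with
\begin{equation}\label{eq:F}
p_r\equiv p_{r+1}\equiv a \bmod q,\qquad p_{r+1}-p_r<\epsilon\log p_r .
\end{equation}

The Maynard--Tao sieve \cite{M1} led to two improvements. For fixed $q$ and $m$, Banks, Freiberg and Turnage-Butterbaugh \cite{BFT} found infinitely many strings $p_r\equiv\cdots\equiv p_{r+m}\equiv a\bmod q$ with $p_{r+m}-p_r\le C_mq$ (see also \cite{F2}). By \cite{Po} one may take $C_1=246$. Recent preprints \cite{St,O3,As} lower the constant in \cite{Po}, the smallest value we have seen being $182$. Maynard \cite[Theorem 3.3]{M2} found many such strings below $X$, of diameter at most $\epsilon\log X$, uniformly for $q\le(\log X)^{1-\epsilon}$ and $m\le c_\epsilon\log_2X$.

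Distinct primes in one class modulo $q$ differ by at least $q$. So once $q$ is much larger than $\log X$, every gap in such a string is unusually long. The longest gaps known to exist below $X$ have order
\[
\G(X):=\frac{\log X\,(\log_2X)^2\log_4X}{(\log_3X)^2},
\]
by a recent preprint of OpenAI \cite{O1}. We show that short strings exist for all moduli up to this order.

\begin{Thm}\label{T1}
For each $\epsilon>0$ there is a constant $C$ with the following property. Let $X\ge C$, let $m,q\ge1$ and $(q,a)=1$, and suppose that $Cqe^{(4+\epsilon)m}\le\G(X)$. Then $(X,3X]$ contains consecutive primes with
\begin{equation}\label{eq:string}
p_r\equiv\cdots\equiv p_{r+m}\equiv a\bmod q,\qquad p_{r+m}-p_r\le Cqe^{(4+\epsilon)m}.
\end{equation}
If $m=1$, we may require that $p_{r+1}-p_r\le246q$.
\end{Thm}

Thus for large $X$, \eqref{eq:F} has a solution in $(X,3X]$ for every $q\le\epsilon\log X/246$. It has none if $q\ge\epsilon\log3X$, so this is the whole range apart from the constant. Without the bound $\epsilon\log p_r$, the range is $q\le c\,\G(X)$, and any enlargement by an unbounded factor would improve \cite{O1}. In particular, for large $q$ the first string of $m+1$ consecutive primes in any reduced class satisfies
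\[
\log p_{r+m}\ll_m\frac{q(\log_2q)^2}{(\log q)^2\log_3q}.
\]
At the other extreme, for fixed $q$ we obtain strings of $(1/4-o(1))\log_2X$ primes within an interval of length $\epsilon\log X$. Section \ref{S6} gives a lower bound for the number of strings.

For most moduli we can come much closer to the least possible gap. Call a reduced class $a\bmod q$ \emph{deficient at $X$} if it contains no consecutive primes $p_r,p_{r+1}\in(X,3X]$ with $p_{r+1}-p_r\le8q$.

\begin{Thm}\label{T2}
There is an absolute constant $c_0>0$ such that the following hold as $X,Y\to\infty$ with $Y\le c_0\G(X)$.
\begin{enumerate}
\item[(a)] Only $o(\pi(Y))$ primes $q\le Y$ have a class that is deficient at $X$.
\item[(b)] Uniformly in $a$, the class $a\bmod q$ is deficient at $X$ for only $o(Y)$ integers $q\le Y$.
\end{enumerate}
\end{Thm}

A class with only finitely many such pairs is deficient at every large $X$. Hence, for almost all primes $q$, every reduced class modulo $q$ contains infinitely many pairs of consecutive primes at distance at most $8q$. For each $a$, the same is true of $a\bmod q$ for almost all $q$ coprime to $a$. For odd $q$ the least possible distance is $2q$.

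The closest earlier arguments are those of Banks, Freiberg and Maynard \cite{BFM}, Pintz \cite{Pi}, and Baker and Freiberg \cite{BF}. They join the Maynard--Tao sieve to constructions of Erd\H{o}s--Rankin type, for tuples of fixed size chosen to suit the construction. We add a third factor, the weight of \cite{O1} (see also \cite{Ra}), which makes the unwanted survivors of the construction composite. A weight that keeps primes in one interval and removes them from an adjacent one, on the scale $\log X$, appears in \cite{O2}. We prove everything we need about our weight, and assume no result from these preprints.

The main difficulty is to count primes against the product of the three factors. The resulting sum involves so many residue classes that the Bombieri--Vinogradov theorem does not save enough. However, the coefficients of a nonnegative weight with respect to Dirichlet characters are bounded by its mean. So Gallagher's prime number theorem handles all conductors up to a small power of $X$, and the large sieve saves a power of $X$ on the rest. Gallagher's theorem has been applied to a single progression in this subject since Maier \cite{Ma}. For Theorem \ref{T2} we also use the division of a tuple into blocks from \cite{BFM}, Merikoski's observation \cite{Me} that Chen's sieve permits four blocks, and the Green--Tao theorem.

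\section{Preliminaries}

Here we fix notation and state the two propositions on which the theorems rest. Fix $\eta\in(0,1/100)$, let $\kappa\in(0,\eta/10)$ be sufficiently small in terms of $\eta$, and put
\[
\LL:=\log X,\qquad \delta:=\kappa/10,\qquad \xi:=\LL^{1/\delta},\qquad c_1:=\eta\delta^3/4 .
\]
We always take $X$ large in terms of $\eta$ and $\kappa$. With this understanding, implied constants are absolute unless indicated. We write $\PP$ for the indicator function of the primes, and $\vartheta(n):=\PP(n)\log n$.

For a primitive character $\chi$ and $1\le h\le\LL^2$, let $E_h(\chi)$ be $\sum_{X+h<p\le2X+h}\chi(p)\log p$, with $X$ subtracted when $\chi$ is trivial.

\begin{Lem}\label{L:G}
There is at most one exceptional primitive character $\chi_0\bmod q_0$, independent of $h$, such that
\begin{align}
\sum_{r\le X^\kappa}\ \sideset{}{^*}\sum_{\chi\bmod r,\ \chi\ne\chi_0}|E_h(\chi)|&\ll\kappa X,\label{eq:Gal}\\
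\sum_{X^\kappa<r\le X^{1/2-\kappa}}\frac1{\phi(r)}\ \sideset{}{^*}\sum_{\chi\bmod r}|E_h(\chi)|&\ll X^{1-\kappa}\LL^5,\label{eq:LS}
\end{align}
where $*$ restricts a sum to primitive characters. If $\chi_0$ exists, it is real and $L(s,\chi_0)$ has a real zero $1-O(1/(\kappa\LL))$.
\end{Lem}

\begin{proof}
Gallagher's theorem \cite[Theorem 7]{Ga}, in the form of \cite[Lemmas 4.1 and 4.3]{MV}, gives \eqref{eq:Gal} with the stronger bound $Xe^{-c/\kappa}$, where $c>0$ is absolute. For \eqref{eq:LS}, divide the range dyadically and use the estimate \cite[Chapter 28]{Da}
\[
\sum_{1<r\le R}\frac r{\phi(r)}\ \sideset{}{^*}\sum_{\chi\bmod r}|E_h(\chi)|\ll(X+X^{5/6}R+X^{1/2}R^2)\LL^4\qquad(R\le X).\qedhere
\]
\end{proof}

Let $q\le\LL^{1/\eta}$ be given. If $\chi_0$ exists, Siegel's theorem gives $q_0>\LL^{1+1/\eta}$, and $q_0$ is an odd squarefree number times a divisor of $8$. So $q_0$ has a greatest prime factor $p_0$ not dividing $q$, and $p_0\to\infty$ with $X$. If $\chi_0$ does not exist, put $p_0:=1$. Let
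\[
\Pi:=\prod_{p\le\xi,\ p\ne p_0}p .
\]

Let $\h\subseteq[1,H]$ be a set of $k$ integers that is admissible, that is, it misses a class modulo every prime. We treat three cases together. In them $k_0=k_0(\eta)$ is a large constant and $K$ is a large absolute constant. We call $n$ \emph{good} if every prime in $(n,n+H]$ belongs to $n+\h$, and the requirement of the relevant case is met.
\begin{enumerate}
\item[(i)] Here $k\ge k_0$, and $n+\h$ must contain at least $(1/4-\eta)\log k$ primes.
\item[(ii)] Here $k=50$, and $n+\h$ must contain at least two primes.
\item[(iii)] Here $k=4K$ and $\h$ is partitioned into sets $\h_1,\dots,\h_4$ of size $K$. At least two of the sets $n+\h_j$ must contain a prime.
\end{enumerate}
We look for good $n$ in a class $b\bmod Q$ subject to the following conditions:
\begin{align}
&Q\le X^\delta,\text{ and every prime factor of $Q$ divides $\Pi$};\label{Q1}\\
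&(b+h,Q)=1\text{ for all }h\in\h;\label{Q2}\\
&|\{1\le h\le H:(n+h,\Pi)=1\}|\le\lambda\LL/\log\LL\text{ for all }n\equiv b\bmod Q.\label{Q3}
\end{align}

\begin{Prop}\label{P1}
Suppose that $H\le\LL^2$, $k\le\LL^{1-\eta}$ and $1\le\lambda\le c_1\log\LL$, and that \eqref{Q1}--\eqref{Q3} hold. Then in each of the three cases there is a good $n\in(X,2X]$ with $n\equiv b\bmod Q$.
\end{Prop}

\begin{Prop}\label{P2}
There is a constant $c=c(\eta)>0$ with the following property. Let $H=\lfloor c\,\G(X)\rfloor$, let $\h\subseteq[1,H]$ be admissible of size $k$, let $q\le\LL^{1/\eta}$, and suppose that $(a+h,q)=1$ for all $h\in\h$. Then there are a subset $\h'\subseteq\h$, a multiple $Q$ of $q$, and $b\equiv a\bmod q$, such that \eqref{Q1}--\eqref{Q3} hold for $\h'$ with $\lambda=c_1\log\LL$. Here $\h'=\h$ if $k\le(2\log\LL)^{1/\eta}$, and $|\h'|=\lceil k^{1-2\eta}\rceil$ otherwise.
\end{Prop}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

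Since $k\le H=\LL^{1+o(1)}$ in Proposition \ref{P2}, we have $|\h'|\le\LL^{1-\eta}$. Applying Proposition \ref{P1} to $\h'$ therefore gives the following uniform version of the main theorem of \cite{BFT}.

\begin{Thm}\label{T3}
Under the hypotheses of Proposition \ref{P2}, in each of the three cases there is a good $n\in(X,2X]$ with $n\equiv a\bmod q$, provided that $1/4-\eta$ is replaced by $1/4-2\eta$ in case {\rm(i)}.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $\eta$ with $(1/4-2\eta)^{-1}\le4+\epsilon/2$, and let $k$ be the larger of $k_0$ and $\lceil e^{(4+\epsilon/2)(m+1)}\rceil$. Let $\h$ consist of the numbers $q\ell$, where $\ell$ runs over the first $k$ primes exceeding $k$. This set is admissible, and its largest element is $\ll qk\log k\ll_\epsilon qe^{(4+\epsilon)m}$. If $C$ is large enough, case (i) of Theorem \ref{T3} applies. The interval $(n,n+H]$ then contains at least $m+1$ primes. They all lie in $n+\h$, and so they are all congruent to $a$ modulo $q$. This gives \eqref{eq:string}. For the last assertion, use case (ii) with $q$ times an admissible $50$-tuple in $[1,247]$. Such a tuple is given in \cite{Po}.
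\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $k=4K$, $L=1000\cdot100^k$, $\eta=1/(2k^2)$ and $c_0=c(\eta)/L$. We first prove the following claim.

\emph{Let $0<\alpha<1$, let $Y$ be large in terms of $\alpha$, and let $d\ge1$ satisfy $dY\le c_0\G(X)$ and $(a_0,d)=1$. Then at most $\alpha\pi(Y)$ primes $\ell\le Y$, $\ell\nmid d$, admit a deficient class $a_\ell\bmod d\ell$ with $a_\ell\equiv a_0\bmod d$.}

Suppose not. Let $\mathcal E$ be the set of these primes that exceed $\alpha Y/2$, so that $|\mathcal E|\ge\alpha\pi(Y)/3$. Say that $u\in[1,Y]$ is forbidden for $\ell\in\mathcal E$ if $\ell\mid a_\ell+tdu$ for some integer $|t|\le L$. The value $t=0$ cannot occur, and each other $t$ determines $u$ modulo $\ell$. So $O(L/\alpha)$ values of $u$ are forbidden for each $\ell$. Form a graph on $\mathcal E$ by joining $\ell$ to $\ell+u$ whenever $u$ is forbidden for $\ell$. Its average degree is $O(L/\alpha)$, so it has an independent set of size $\gg_\alpha\pi(Y)$.

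By the Green--Tao theorem \cite{GT}, a set containing a fixed positive proportion of the primes up to $Y$ contains an arithmetic progression of any given length, once $Y$ is large. So our independent set contains primes $\ell_s=r+su$ for $-L\le s\le L+1$, with $u\ge1$. By independence, $u$ is not forbidden for $\ell_s$ when $|s|\le L$. Also $u$ is divisible by every prime $p\le k$, since otherwise $p$ would divide some $\ell_s$.

Let $v_1,\dots,v_k$ take each of the values $0,2,6,8$ exactly $K$ times, and put
\[
e_j:=24\cdot100^j,\qquad h_j:=d(v_jr+e_ju),\qquad s_{ij}:=\frac{e_j-e_i}{v_j-v_i}\quad(i<j,\ v_i\ne v_j).
\]
Each $|s_{ij}|$ is $3$, $4$, $6$ or $12$ times $100^j-100^i$, and is at most $L$. Its size determines $j$, and the power of $5$ dividing it determines $i$. Hence the primes $\ell_{ij}:=\ell_{s_{ij}}$ are distinct. Moreover
\begin{equation}\label{eq:diff}
h_j-h_i=(v_j-v_i)\,d\,\ell_{ij}.
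\end{equation}
The $h_j$ are distinct and lie in $[1,LdY]$. They form an admissible set $\h$, because $\{0,2,6,8\}$ is admissible and $h_j\equiv drv_j\bmod p$ for $p\le k$. Partition $\h$ according to the value of $v_j$.

Let $q:=d\prod\ell_{ij}$, so that $q\le\LL^{1/\eta}$. Choose $a$ with $a\equiv a_0\bmod d$ and $a\equiv a_{\ell_{ij}}-h_i\bmod\ell_{ij}$ for all $i,j$ as above. For $\ell=\ell_{ij}$ and any $1\le l\le k$, the congruence $r\equiv-s_{ij}u\bmod\ell$ gives
\[
a+h_l\equiv a_\ell+\bigl(e_l-e_i-(v_l-v_i)s_{ij}\bigr)du\not\equiv0\bmod\ell,
\]
as $u$ is not forbidden for $\ell$. Thus $(a+h,q)=1$ for all $h\in\h$, and case (iii) of Theorem \ref{T3} applies. The primes of $(n,n+H]$ all lie in $n+\h$, but not all in one part. So there are consecutive primes $n+h_i$, $n+h_j$ with $i<j$ and $v_i\ne v_j$. By \eqref{eq:diff}, both lie in the class $a_\ell\bmod d\ell$, where $\ell=\ell_{ij}$, and they differ by at most $8d\ell$. This contradiction proves the claim.

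Part (a) is the case $d=1$. For (b), all but $O(\alpha Y)$ integers up to $Y$ have the form $d\ell$ with $\ell>Y^\alpha$ prime and $\ell\nmid d$. For each $d$ coprime to $a$, apply the claim with $a$, $Y/d$ and $\alpha^2$ in place of $a_0$, $Y$ and $\alpha$. The number of these moduli for which the class of $a$ is deficient is at most $\sum_{d\le Y^{1-\alpha}}\alpha^2\pi(Y/d)\ll\alpha Y$. Since $\alpha$ is arbitrary, (b) follows.
\end{proof}

\section{Proof of Proposition \ref{P1}}

\subsection{Auxiliary lemmas}

Let $\D$ be the set of squarefree $d\le X$ whose prime factors all exceed $\xi$ and differ from $p_0$. Put $t(d):=\log d/\LL$ and
\[
B:=\LL\prod_{p\le\xi}(1-1/p)\sim e^{-\gamma}\delta\LL/\log\LL .
\]
For $y\ge\xi$, the fundamental lemma \cite[Theorem 2.5]{HR} shows that the number of integers up to $y$ with no prime factor $p\le\xi$ is
$(yB/\LL)\bigl(1+O(e^{-\log y/\log\xi}+e^{-\sqrt{\log y}})\bigr)$.
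By partial summation,
\begin{equation}\label{eq:sum}
\sum_{d\in\D,\ t(d)\le t}\frac1{\phi(d)}=Bt+O(1)\qquad(0\le t\le1).
\end{equation}
Here the passage from $1/d$ to $1/\phi(d)$, and the removal of the integers not in $\D$, cost $O(\LL^2/\xi)$.

For a set of integers $\mathcal S\subseteq[1,\LL^2]$ and $\bd=(d_h)\in\D^{\mathcal S}$, write $t(\bd):=\sum t(d_h)$ and $\phi(\bd):=\prod\phi(d_h)$. A real function $F$ on $\D^{\mathcal S}$ has \emph{level} $\theta$ if it vanishes for $t(\bd)>\theta$. Define
\[
\langle F,F'\rangle:=\sum_\bd\frac{F(\bd)F'(\bd)}{\phi(\bd)},\qquad\|F\|^2:=\langle F,F\rangle,\qquad
\Lambda_F(n):=\sum_\bd F(\bd)\prod_{h\in\mathcal S}\psi_{d_h}(n+h),
\]
where
\begin{equation}\label{eq:psi}
\psi_d(v):=\frac1{\phi(d)}\sum_{e\mid(d,v)}\mu(e)e=\prod_{p\mid d}\psi_p(v).
\end{equation}
Thus $\psi_p(v)$ is $-1$ if $p\mid v$, and $1/(p-1)$ otherwise. For $h\in\mathcal S$, let $F^h:=\sum_{d_h}F(\bd)/\phi(d_h)$, a function of the remaining coordinates. Then
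\begin{equation}\label{eq:marg}
\Lambda_F(n)=\Lambda_{F^h}(n)\quad\text{if $n+h$ has no prime factor in $\D$},
\end{equation}
and in particular if $n+h>X$ is prime. For functions of disjoint sets of coordinates, $\Lambda_{F\otimes F'}=\Lambda_F\Lambda_{F'}$.

For a periodic function of $n$, let $\E$ denote its mean, and let $\E_h$ denote its mean over those $n$ for which $n+h$ is coprime to a period. Neither depends on the choice of period. For both, the residues of $n$ to coprime moduli are independent.

\begin{Lem}\label{L:mean}
For $h\in\mathcal S$, let $g_h:\D\to[0,1]$ satisfy $g_h(1)=1$. Let $F,F'$ have level $1$ and be bounded in absolute value by $\LL^{10}\prod g_h(d_h)$. Then
\[
\E(\Lambda_F\Lambda_{F'})=\langle F,F'\rangle+O\Bigl(\LL^{-10}\prod_h\|g_h\|^2\Bigr).
\]
The same holds for $\E_{h_0}$ if $h_0\in[1,\LL^2]\setminus\mathcal S$.
\end{Lem}

\begin{proof}
Replace $g_h$ by $\max(g_h,\LL^{-2})$. This adds at most $\LL^{-3}$ to $\|g_h\|^2\ge1$, so it changes $\prod\|g_h\|^2$ by a bounded factor.

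Expand $\Lambda_F\Lambda_{F'}$ as a sum over pairs $\bd,\bd'$. For a prime $p\in\D$, put $I=\{h:p\mid d_h\}$, $I'=\{h:p\mid d'_h\}$, $j=|I|+|I'|$ and $r=1/(p-1)$. The mean of a term factors over $p$. The factor at $p$ is the mean of
\[
\prod_{h\in I}\psi_p(n+h)\prod_{h\in I'}\psi_p(n+h).
\]
It is $1$ if $j=0$, and $r(1+O(r))$ if $I=I'$ is a singleton. In every other case call $p$ irregular.

The shifts are distinct modulo $p$, and each class has probability at most $r$. So the factor at $p$ is at most $(1+|I\triangle I'|)r^j+|I\cap I'|r^{j-1}$ in absolute value. When $j=1$ it is exactly $0$ for $\E$, and $-r^2$ for $\E_{h_0}$. Hence the factor at an irregular prime is at most $2^jr^{\max(2,j/2)}$ in absolute value.

Deleting the irregular primes from $\bd$ and $\bd'$ leaves a common tuple $\mathbf c$. Each deletion from one coordinate changes the majorant by a factor at most $\LL^2$, and there are at most $(2\LL^2)^j$ pairs $I,I'$ with given $j$. The pairs $\bd,\bd'$ with some irregular prime therefore contribute
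\[
\ll\LL^{20}\sum_{\mathbf c}\frac{\prod g_h(c_h)^2}{\phi(\mathbf c)}\biggl\{\prod_{p>\xi}\Bigl(1+\sum_{j\ge1}\frac{(4\LL^4)^j}{(p-1)^{\max(2,j/2)}}\Bigr)-1\biggr\}\ll\frac{\LL^{36}}\xi\prod_h\|g_h\|^2 .
\]
The same bound covers the terms of $\langle F,F'\rangle$ whose coordinates are not pairwise coprime, since there an irregular prime has the factor $r^{j/2}$ with $j\ge4$. In the remaining pairs, $\bd=\bd'$ has pairwise coprime coordinates and the mean is $(1+O(\LL/\xi))/\phi(\bd)$. The lemma follows, as $\xi>\LL^{100}$.
\end{proof}

The next lemma passes from means to sums over integers and primes. Let $P$ be the product of the primes that divide $\Pi$ but not $Q$. For $\UU\subseteq[1,H]$, let $\iota_\UU(n)$ be the indicator of the condition that $(n+h,P)=1$ for all $h\in\UU$.

\begin{Lem}\label{L:tr}
Let $1\le J\le\LL^{1-\eta/2}$ and $\theta\le9/10$, and let
\begin{equation}\label{eq:form}
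\Phi(n)=\one_{n\equiv b\bmod Q}\sum_{\substack{\UU\subseteq[1,H]\\|\UU|\le J}}\iota_\UU(n)\sum_{\substack{\bd\in\D^\UU,\ t(\bd)\le\theta\\ d_h\mid n+h\ (h\in\UU)}}\alpha(\UU,\bd),\qquad|\alpha(\UU,\bd)|\le X^{o(1)}.
\end{equation}
Then $\sum_{X<n\le2X}\Phi(n)=X\E\Phi+O(X^{1-\delta^3}/Q)$. If $\theta\le1/2-\kappa-2\delta$ and $1\le h\le H$, then
\[
\sum_{X<n\le2X}\vartheta(n+h)\Phi(n)=X\E_h\Phi+O\bigl(\kappa X\E_h|\Phi|+X^{1-\delta^3}/Q\bigr).
\]
\end{Lem}

\begin{proof}
We may discard tuples whose coordinates are not pairwise coprime, since no $n$ satisfies their conditions. Let $\ell=\lfloor\delta^2\LL/\log\LL\rfloor$, and let $\Omega$ be the number of primes $p\mid P$ dividing $\prod_{h\in\UU}(n+h)$. By Bonferroni's inequalities,
\[
\Bigl|\iota_\UU(n)-\sum_{j<\ell}(-1)^j\binom\Omega j\Bigr|\le\binom\Omega\ell .
\]
Define $\Phi^\flat$ by replacing $\iota_\UU$ in \eqref{eq:form} with the alternating sum. Define $\Phi^\sharp$ by replacing $\iota_\UU$ with $\binom\Omega\ell$ and $\alpha$ with $|\alpha|$. Then $|\Phi-\Phi^\flat|\le\Phi^\sharp$. There are $\LL^{O(J)}=X^{o(1)}$ sets $\UU$, and $\sum_\bd1/\prod d_h\le\LL^J$. Hence
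\[
\E\Phi^\sharp\le\frac{X^{o(1)}}{Q\,\ell!}\Bigl(J\sum_{p\le\xi}\frac1p\Bigr)^\ell\le\frac{X^{o(1)}\LL^{-\eta\ell/3}}Q=\frac{X^{-\eta\delta^2/3+o(1)}}Q .
\]
By Mertens' theorem, $\E_h\Phi^\sharp\ll\LL\,\E\Phi^\sharp$. So both means are $O(X^{-\delta^3}/Q)$, and it suffices to prove the two formulas for $\Psi=\Phi^\flat$ and $\Psi=\Phi^\sharp$.

Such a $\Psi$ is a linear combination of indicators of residue classes. The moduli are $m=Qd'd$, where $d=\prod d_h$ and $d'\mid P$ has at most $\ell$ prime factors. Since $\xi^\ell\le X^\delta$, we have $m\le X^{\theta+2\delta}$, and $(m,p_0)=1$. The modulus determines $d$ and $d'$, and $d$ has $\omega(d)\le\delta\LL/\log\LL$ prime factors. So the coefficients of the classes to any one modulus have absolute sum at most $X^{o(1)}J^{\ell+\omega(d)}\le X^{3\delta}$. Counting the integers in each class gives the first formula, with error $O(X^{\theta+5\delta})$.

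For a primitive $\chi\bmod r$, put $\widehat\Psi(\chi):=\E_h(\Psi(n)\overline\chi(n+h))$. Expanding each indicator in characters, we obtain
\[
\Psi(n)=\sum_{\chi\text{ primitive}}\widehat\Psi(\chi)\chi(n+h)\qquad(n+h>X\text{ prime}).
\]
A class modulo $m$ contributes to $\widehat\Psi(\chi)$ only if $r\mid m$, and then at most $1/\phi(m)$ times its coefficient. Therefore $\widehat\Psi(\chi)=0$ if $\chi=\chi_0$ or $r>X^{1/2-\kappa}$, and we have the two bounds
\[
|\widehat\Psi(\chi)|\le\E_h|\Psi|,\qquad\widehat\Psi(\chi)\ll X^{3\delta}\LL/\phi(r).
\]
Now $\sum_{X<n\le2X}\vartheta(n+h)\Psi(n)=X\E_h\Psi+\sum_\chi\widehat\Psi(\chi)E_h(\chi)$. For $r\le X^\kappa$ use the first bound and \eqref{eq:Gal}. For larger $r$ use the second bound and \eqref{eq:LS}. The total error is $O(\kappa X\E_h|\Psi|+X^{1-6\delta})$, which is acceptable because $Q\le X^\delta$.
\end{proof}

We also need majorants for the primes. The second one below is a form of Chen's sieve. Any constant less than $4$ will do, so no numerical integration is needed.

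\begin{Lem}\label{L:Chen}
There are a small absolute constant $\varepsilon>0$ and nonnegative functions
\[
\nu_i(v)=\sum_{d\mid v,\ d\in\D,\ t(d)\le\theta_i}\alpha_i(d),\qquad\alpha_i(d)\ll1\qquad(0\le i\le3),
\]
where $\theta_0=1/10$, $\theta_1=\theta_2=1/2-\varepsilon^3$ and $\theta_3=2/3$, with the following properties. For $v>X$ we have $\PP(v)\le\nu_0(v)$ and $\PP(v)\le(\nu_1-\nu_2+\nu_3)(v)$. The numbers $\bar\nu_i:=B\,\E\nu_i$ are $O(1)$, and
\[
\bar\nu_1-\bar\nu_2+\bar\nu_0\bar\nu_3\le4-\varepsilon^2 .
\]
\end{Lem}

\begin{proof}
For $z\ge X^{1/20}$, let $\one_z$ be the indicator of the integers with no prime factor $p<z$ in $\D$. If $Y=z^s\le X$ with $s\ge2$, the linear sieve \cite[Chapters 11 and 12]{FI} provides divisor sums $\nu_Y^-\le\one_z\le\nu_Y^+$. Their coefficients are $0$ or $\pm1$, and are supported on products $d\le Y$ of those primes. They satisfy
\[
\E\nu_Y^+\le(\mathsf F(s)+o(1))\frac{e^{-\gamma}\LL}{B\log z},\qquad\E\nu_Y^-\ge(\mathsf f(s)-o(1))\frac{e^{-\gamma}\LL}{B\log z}.
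\]
Here $\mathsf F(2)=e^\gamma$, and
\[
\mathsf f(s)=\frac{2e^\gamma\log(s-1)}s\quad(2\le s\le4),\qquad
\mathsf F(s)=\frac{2e^\gamma}s\Bigl(1+\int_2^{s-1}\frac{\log(t-1)}t\,dt\Bigr)\quad(3\le s\le5).
\]
Let $\nu_0$ be the upper sieve with $z=X^{1/20}$ and $s=2$.

Now take $D=X^{1/2-\varepsilon^3}$, $u_0=1/3-\varepsilon$ and $z=D^{u_0}$. Let $\mathcal I$ be the set of primes of $\D$ in $[z,D/z^2]$, and let $j=j(v)$ be the number of them that divide $v$. Put
\[
\nu_1:=\nu_D^++\frac12\sum_{p\in\mathcal I,\ p\mid v}(\nu_0-\nu^-_{D/p}),\qquad\nu_2:=\frac j2\,\nu_0,\qquad\nu_3:=\frac12\binom j3\nu_0 .
\]
These have the stated form, and they are nonnegative because $\nu_0\ge\one_z$. Also
\[
\nu_1-\nu_2+\nu_3\ge\one_z\cdot\Bigl(1-\frac j2+\frac12\binom j3\Bigr).
\]
The right side is never negative, and it equals $1$ at primes exceeding $X$.

Since $\sum_{p\in\mathcal I}1/p\ll\varepsilon$, we have $\bar\nu_2\ll\varepsilon$ and $\bar\nu_3\ll\varepsilon^3$. Writing $p=D^u$, we find that $\bar\nu_1-\bar\nu_2$ is at most
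\[
\frac{2\LL}{\log D}\biggl\{1+\int_2^{1/u_0-1}\frac{\log(t-1)}t\,dt-\frac12\int_{u_0}^{1-2u_0}\frac{\log((1-u)/u_0-1)}{u(1-u)}\,du\biggr\}+o(1).
\]
The first integral has length $9\varepsilon+O(\varepsilon^2)$ and integrand $(t-2)/2+O(\varepsilon^2)$, so it is $81\varepsilon^2/4+O(\varepsilon^3)$. The second has length $3\varepsilon$ and integrand $\frac{27}2(1-2u_0-u)+O(\varepsilon^2)$, so it is $243\varepsilon^2/4+O(\varepsilon^3)$. Hence $\bar\nu_1-\bar\nu_2+\bar\nu_0\bar\nu_3\le4-81\varepsilon^2/2+O(\varepsilon^3)$, and it remains to take $\varepsilon$ small.
\end{proof}

The identity $\one_{d\mid v}=d^{-1}\sum_{e\mid d}\mu(e)\phi(e)\psi_e(v)$ shows that $\nu_i(n+h)=\Lambda_{y_i}(n)$, where $y_i$ is a function of the single coordinate $d_h$. It has level $\theta_i$, and $|y_i|\le\LL$. Let $y_*$ be the indicator of $d_h=1$. Then
\begin{equation}\label{eq:y}
\Lambda_{y_*}=1,\qquad\langle y_i,y_*\rangle=y_i(1)=\bar\nu_i/B.
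\end{equation}

\subsection{Removing the unwanted primes}

Let $\T$ be the set of $h\in[1,H]\setminus\h$ with $(b+h,Q)=1$, and let $\T(n):=\{h\in\T:(n+h,P)=1\}$. For $n\equiv b\bmod Q$, condition \eqref{Q3} gives
\begin{equation}\label{eq:Tn}
|\T(n)|\le2\lambda B/\delta .
\end{equation}
Put
\begin{equation}\label{eq:J}
\tau_1:=\frac{\delta^3}{k\lambda},\qquad\tau_0:=\tau_1e^{-\lambda/\delta^3},\qquad J:=k+1+\frac2{\tau_0}.
\end{equation}
Since $e^{\lambda/\delta^3}\le\LL^{\eta/4}$, we have $J\le\LL^{1-\eta/2}$. By \eqref{eq:sum},
\[
\beta:=\sum_{d\in\D,\ \tau_0<t(d)\le\tau_1}\frac1{\phi(d)t(d)}=\frac{B\lambda}{\delta^3}+O\Bigl(\frac1{\tau_0}\Bigr)\sim\frac{B\lambda}{\delta^3}.
\]
Following \cite{O1}, define $g$ on $\D$ by $g(1)=1$, by $g(d)=-1/(\beta t(d))$ if $\tau_0<t(d)\le\tau_1$, and by $g(d)=0$ otherwise. Then $|g|\le1$. The sum $\sum_{t(d)\le t}g(d)/\phi(d)$ lies in $[0,1]$, and it vanishes for $t\ge\tau_1$. On $\D^{\T(n)}$ define
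\[
U_n(\bd):=\one_{t(\bd)\le\delta}\prod_hg(d_h).
\]

Give $d\in\D$ the probability $g(d)^2/(\phi(d)\|g\|^2)$. As $\|g\|\ge1$, the means of $t(d)$ and $t(d)^2$ are at most $1/\beta$ and $\tau_1/\beta$. Choose $d_h$ independently in this way, for $h$ in any subset of $\T(n)$. By \eqref{eq:Tn}, $t(\bd)$ has mean at most $3\delta^2$ and variance at most $3\delta^2\tau_1$. So $t(\bd)>\delta/2$ with probability at most $13\tau_1$. For $h\in\T(n)$, the function $U_n^h$ is bounded by $\prod_{h'\ne h}|g(d_{h'})|$, and it vanishes when $t(\bd)\le\delta/2$. Hence
\begin{equation}\label{eq:U}
\|U_n\|^2\ge\tfrac12\|g\|^{2|\T(n)|},\qquad\|U_n^h\|^2\le26\tau_1\|U_n\|^2 .
\end{equation}

Let $\mathcal N$ be the set of classes $r\bmod QP$ with $r\equiv b\bmod Q$ and $\iota_\h(r)=1$. Define
\[
w(n):=\one_{n\equiv b\bmod Q}\,\iota_\h(n)\Lambda_{U_n}(n)^2,\qquad Z:=\frac X{QP}\sum_{r\in\mathcal N}\|U_r\|^2,
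\]
and write $\A[\Phi]:=Z^{-1}\sum_{X<n\le2X}w(n)\Phi(n)$. We have $\|U_r\|\ge1$. Since $\h$ is admissible,
\begin{equation}\label{eq:Z}
Z\ge\frac XQ\prod_{p\le2k}\frac1p\prod_{2k<p\le\xi}\Bigl(1-\frac kp\Bigr)\ge\frac XQ\LL^{-2k}=\frac{X^{1-o(1)}}Q .
\end{equation}
Put $\vartheta_h(n):=\vartheta(n+h)/\LL$, which is $(1+o(1))\PP(n+h)$ for $X<n\le2X$. Let $T(n)$ be the number of primes in $(n,n+H]$ outside $n+\h$.

\begin{Lem}\label{L:main}
Let $f:\D\to[0,1]$ satisfy $f(1)=1$, and put $N=\|f\|^{2k}$. Let $F,F'$ be functions on $\D^\h$, of levels $\theta,\theta'$, bounded in absolute value by $\LL^5\prod f(d_h)$.
\begin{enumerate}
\item[(a)] If $\theta+\theta'\le4/5$, then $\A[\Lambda_F\Lambda_{F'}]=\langle F,F'\rangle+O(\LL^{-5}N)$.
\item[(b)] If $\theta+\theta'\le1/2-2\kappa$ and $h\in\h$, then
\[
\A[\vartheta_h\Lambda_F\Lambda_{F'}]=B^{-1}\bigl(\langle F^h,F'^h\rangle+O(\kappa R)\bigr)+O(\LL^{-5}N),
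\]
where $R=\|F^h\|^2+\|F'^h\|^2$. If $\Lambda_F\Lambda_{F'}\ge0$ everywhere, we may take $R=|\langle F^h,F'^h\rangle|$.
\item[(c)] If $\theta\le1/3$, then $\A[T\Lambda_F^2]\ll\kappa k^{-1}\|F\|^2+\LL^{-5}N$.
\end{enumerate}
\end{Lem}

\begin{proof}
Sort the terms of $\Lambda_{U_n}$ by the set $\mathcal V=\{h:d_h>1\}\subseteq\T$. This set has at most $1/\tau_0$ elements, and the condition $\mathcal V\subseteq\T(n)$ is expressed by the factor $\iota_{\mathcal V}(n)$. By \eqref{eq:psi} and \eqref{eq:sum}, it follows that
\begin{equation}\label{eq:half}
\one_{n\equiv b\bmod Q}\,\iota_\h\Lambda_F\Lambda_{U_n}\text{ has the form \eqref{eq:form}, with level $\theta+\delta$ and $|\alpha|\le\LL^{O(J)}$.}
\end{equation}
When two or three such sums are multiplied, the levels add, and a tuple of least common multiples with product $d$ arises in at most $\LL^{O(J)}7^{\omega(d)}=X^{o(1)}$ ways. So Lemma \ref{L:tr} applies to $\Phi=w\Lambda_F\Lambda_{F'}$, with level $\theta+\theta'+2\delta$. Its error term $X^{1-\delta^3}/Q$ is negligible by \eqref{eq:Z}.

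Conditioning on $n\bmod QP$, and using \eqref{Q2} and \eqref{eq:marg}, we get
\[
\E\Phi=\frac1{QP}\sum_{r\in\mathcal N}\E(\Lambda_{F\otimes U_r}\Lambda_{F'\otimes U_r}),\qquad
\E_h\Phi=\frac1{\phi(QP)}\sum_{r\in\mathcal N}\E_h(\Lambda_{F^h\otimes U_r}\Lambda_{F'^h\otimes U_r}).
\]
By Lemma \ref{L:mean} and \eqref{eq:U}, the two summands are
\[
\|U_r\|^2\bigl(\langle F,F'\rangle+O(\LL^{-10}N)\bigr)\quad\text{and}\quad\|U_r\|^2\bigl(\langle F^h,F'^h\rangle+O(\LL^{-10}N)\bigr).
\]
This gives (a). Since $p_0=1$ or $p_0\to\infty$, we have $QP/\phi(QP)\sim\LL/B$, which gives the main term of (b). For the error term, bound $|\Phi|$ by $w(\Lambda_F^2+\Lambda_{F'}^2)$, or by $\Phi$ itself in the nonnegative case, and evaluate $\E_h$ in the same way.

For (c), a prime counted by $T(n)$ has the form $n+h$ with $h\in\T(n)$. By \eqref{eq:marg} and Lemma \ref{L:Chen},
\[
\PP(n+h)w(n)\Lambda_F(n)^2\le\one_{n\equiv b\bmod Q}\,\iota_{\h\cup\{h\}}(n)\,\nu_0(n+h)\Lambda_{F\otimes U_n^h}(n)^2\qquad(h\in\T),
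\]
the right side being zero when $h\notin\T(n)$. As above, the right side has the form \eqref{eq:form}, now with level $2\theta+2\delta+1/10<9/10$. Apply Lemma \ref{L:tr}, and then apply Lemma \ref{L:mean} to $F\otimes U_r^h\otimes y_0$ and $F\otimes U_r^h\otimes y_*$, with majorant $1$ in the coordinate $h$. By \eqref{eq:y} this gives
\[
\A[T\Lambda_F^2]\le\frac X{QPZ}\sum_{r\in\mathcal N}\sum_{h\in\T(r)}\frac{\bar\nu_0}B\|F\|^2\|U_r^h\|^2+O(\LL^{-5}N).
\]
By \eqref{eq:Tn} and \eqref{eq:U}, the first term is $\ll\lambda\tau_1\delta^{-1}\|F\|^2=\delta^2k^{-1}\|F\|^2$.
\end{proof}

\subsection{The proof of Proposition \ref{P1}}

Let $S(n)$ be the number of primes in $n+\h$. In each case we give a function $F$, and a function $\Xi(n)\le k^2$ that is positive only for good $n$, such that
\begin{equation}\label{eq:pos}
\A[\Xi\Lambda_F^2]\ge1 .
\end{equation}
Since $w\ge0$ is supported on $b\bmod Q$, this proves the proposition.

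\smallskip
\emph{Case} (i). We use a function of the type introduced in \cite{M1}. Let $\rho=1/4-\kappa$, and put
\[
\sigma_0:=\frac\rho{k\log k},\qquad\sigma_1:=\frac\rho{(\log k)^3},\qquad A:=\log\Bigl(1+\frac{\sigma_1}{\sigma_0}\Bigr)=\log k-2\log_2k+O(1).
\]
Define
\[
f(d):=\frac{\one_{t(d)\le\sigma_1}}{1+t(d)/\sigma_0},\qquad F(\bd):=\one_{t(\bd)\le\rho}\prod_{h\in\h}f(d_h),\qquad N:=\|f\|^{2k}.
\]
As $k\le\LL^{1-\eta}$, we have $B\sigma_0\ge(\log k)^2$. So \eqref{eq:sum} and partial summation show that
\[
\sum_d\frac{f(d)}{\phi(d)},\qquad\|f\|^2,\qquad\sum_d\frac{t(d)f(d)^2}{\phi(d)}
\]
are respectively $B\sigma_0A$, $B\sigma_0$ and at most $B\sigma_0^2A$, up to factors $1+O((\log k)^{-2})$.

Choose at most $k$ coordinates independently, with probabilities $f(d)^2/(\phi(d)\|f\|^2)$. For large $k$, the sum $t(\bd)$ has mean at most $\rho-\sigma_1-\rho/\log k$ and variance at most $\rho\sigma_1$. So it exceeds $\rho-\sigma_1$ with probability at most $1/\log k$. Put $\varpi:=(\sum_df(d)/\phi(d))^2/(B\|f\|^2)$. For distinct $h,h'\in\h$ we conclude that
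\begin{equation}\label{eq:norms}
\|F\|^2\le N,\qquad1-\frac1{\log k}\le\frac{\|F^h\|^2}{\varpi BN}\le1,\qquad\|(F^h)^{h'}\|^2\le(\varpi B)^2N .
\end{equation}
Also $m_0:=k\varpi=\rho\log k\,(1+O(\log_2k/\log k))$. Lemma \ref{L:main} now yields
\begin{equation}\label{eq:three}
\begin{gathered}
\A[\Lambda_F^2]\le(1+o(1))N,\qquad\A[kT\Lambda_F^2]\ll\kappa N,\\
\A[S\Lambda_F^2]=\bigl(1+O(\kappa+1/\log k)\bigr)m_0N .
\end{gathered}
\end{equation}
Take $\Xi:=S-(1/4-\eta)\log k-kT$. If $\Xi>0$ then $T=0$, because $S\le k$, and so $n$ is good. Moreover
\[
\A[\Xi\Lambda_F^2]\ge\bigl(\eta-O(\kappa+\log_2k/\log k)\bigr)N\log k .
\]
This gives \eqref{eq:pos} when $k_0$ is large and $\kappa$ is small in terms of $\eta$.

\smallskip
\emph{Case} (ii). We use the enlarged simplex of Polymath \cite{Po}, and the bound $M_{50,1/25}>4.004$ proved there. This says that there is a square-integrable $F_0$ on $[0,\infty)^{50}$, supported on $\sum t_i\le26/25$, such that $\sum_iJ_i>4.004\,I$, where
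\[
I:=\int F_0^2,\qquad J_i:=\int_{\sum_{j\ne i}t_j\le24/25}\Bigl(\int F_0\,dt_i\Bigr)^2\prod_{j\ne i}dt_j .
\]
By approximation in $L^2$ and scaling, we may suppose that $F_0$ is continuous and $|F_0|\le1$. Index its coordinates by $\h$, let $\rho=1/4-\kappa$, and put
\[
F(\bd):=F_0\bigl((t(d_h)/\rho)_{h\in\h}\bigr),\qquad F_h:=\bigl(F^h\one_{t(\bd)\le24\rho/25}\bigr)\otimes y_* ,
\]
with $y_*$ in the coordinate $h$. By \eqref{eq:sum},
\[
\|F\|^2=(I+o(1))(\rho B)^{50},\qquad\langle F^h,(F_h)^h\rangle=\|(F_h)^h\|^2=(J_h+o(1))(\rho B)^{51}.
\]
Also $\|(F_h)^h\|^2\le\|F^h\|^2\ll B\|F\|^2$, by Cauchy's inequality. The levels of $F$ and $F_h$ add up to $2\rho$. So we may apply Lemma \ref{L:main}(b), with $f=1$, to the right side of the inequality $\Lambda_F^2\ge2\Lambda_F\Lambda_{F_h}-\Lambda_{F_h}^2$. Summing over $h$ gives
\[
\A[S\Lambda_F^2]\ge(4.004\rho-O(\kappa))\|F\|^2 .
\]
With $\Xi:=S-1-kT$, parts (a) and (c) of the lemma give $\A[\Xi\Lambda_F^2]\ge(0.001-O(\kappa))\|F\|^2$, and \eqref{eq:pos} follows.

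\smallskip
\emph{Case} (iii). Take $F$ as in case (i), but with $\rho=\varepsilon^3/4$, where $\varepsilon$ comes from Lemma \ref{L:Chen}. Then \eqref{eq:norms} and \eqref{eq:three} still hold. For distinct $h,h'\in\h$, put $G=(F^h)^{h'}$. By \eqref{eq:marg} and Lemma \ref{L:Chen},
\[
\PP(n+h)\PP(n+h')\Lambda_F^2\le\bigl\{\vartheta_h(n)(\nu_1-\nu_2)(n+h')+(1+o(1))\nu_0(n+h)\nu_3(n+h')\bigr\}\Lambda_G^2 .
\]
For the terms with $\nu_1$ and $\nu_2$, apply the nonnegative form of Lemma \ref{L:main}(b) to $G\otimes y_*\otimes y_i$ and $G\otimes y_*\otimes y_*$. Their levels add up to $1/2-\varepsilon^3/2\le1/2-2\kappa$. For the last term, apply part (a) to $G\otimes y_0\otimes y_3$ and $G\otimes y_*\otimes y_*$. We use the constant majorant $1$ in these applications. This changes $N$ by a bounded factor, since $k$ and $\rho$ are absolute constants. By \eqref{eq:y} and \eqref{eq:norms},
\[
\A[\PP(n+h)\PP(n+h')\Lambda_F^2]\le(4-\varepsilon^2+O(\kappa))\varpi^2N .
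\]

Let $S_j(n)$ be the number of primes in $n+\h_j$, and put
\[
\Xi:=2m_0S-m_0^2-\sum_{j=1}^4S_j^2-k^2T .
\]
We have $2m_0S-m_0^2\le S^2\le k^2$. So $\Xi>0$ implies that $T=0$ and $S^2>\sum S_j^2$, and then $n$ is good. There are at most $4K^2=k^2/4$ ordered pairs $h\ne h'$ in the same part. With \eqref{eq:three}, this gives
\[
\A[\Xi\Lambda_F^2]\ge\Bigl\{\Bigl(\frac{\varepsilon^2}4-O\Bigl(\frac1{\log k}\Bigr)\Bigr)m_0^2-O(m_0)-O(\kappa k^2)\Bigr\}N .
\]
Since $m_0\to\infty$ with $k$, we obtain \eqref{eq:pos} by choosing first $K$ large and then $\kappa$ small. The choice of $K$ depends only on $\varepsilon$. \qed

\section{Proof of Proposition \ref{P2}}

We use the Erd\H{o}s--Rankin construction, with its centre chosen to suit $\h$. Put
\[
x:=\frac{\delta\LL}2,\qquad z:=\exp\Bigl(\frac{\log x\log_3x}{4\log_2x}\Bigr),\qquad M:=(\log x)^2 .
\]
Then $\log H\sim\log x\sim\log\LL$ and $3H/x\le M$. For each prime $p\le z$, choose $b_p$ such that $p\nmid b_p+h$ for all $h\in\h$, taking $b_p=a$ if $p\mid q$.

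The centre will be an integer $s\in(H,2H]$ satisfying
\begin{equation}\label{eq:s}
\sum_{M<p\le z,\ s\equiv b_p\bmod p}\frac1p\le1 .
\end{equation}
The mean of this sum over $s$ is at most $2\sum_{p>M}p^{-2}\le2/M$, so \eqref{eq:s} fails for at most $2H/M$ values of $s$. By the prime number theorem, for each $h\in\h$ there are at least $H/(2\log\LL)$ values of $s$ that satisfy \eqref{eq:s} and make $s+h$ prime. We may therefore fix $s$ satisfying \eqref{eq:s} such that $s+h$ is prime for at least $k/(2\log\LL)$ elements $h\in\h$. If $k>(2\log\LL)^{1/\eta}$, this number is at least $k^{1-\eta}$, and we let $\h'$ consist of $\lceil k^{1-2\eta}\rceil$ such elements. Otherwise we let $\h'=\h$.

Let $\mathcal E$ be the set of primes in $(z,x]$ that divide $p_0q\prod_{h\in\h'}(s+h)$. Since $H>x$, in either case $|\mathcal E|\le(\log x)^{O(1/\eta)}$. Define $b\bmod Q$ by the congruences
\[
b\equiv a\bmod q,\qquad b\equiv b_p\bmod p\ \ (p\le z,\ p\ne p_0),\qquad b\equiv s\bmod p\ \ (z<p\le x,\ p\notin\mathcal E),
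\]
where $Q$ is the least common multiple of the moduli. They are consistent, and $Q\le qe^{(1+o(1))x}\le X^\delta$. Thus \eqref{Q1} holds, and \eqref{Q2} holds for $\h'$.

For \eqref{Q3}, it is enough to show that at most $c_1\LL$ integers $h\in[1,H]$ have $(b+h,Q)=1$. For such $h$, the number $v=s+h\le3H$ has no prime factor in $(z,x]\setminus\mathcal E$, and
\begin{equation}\label{eq:v}
v\not\equiv s-b_p\bmod p\qquad(p\le z,\ p\ne p_0).
\end{equation}
At most $3H|\mathcal E|/z=o(\LL)$ values of $v$ have a prime factor in $\mathcal E$. Put $u=\log3H/\log z\sim4\log_2x/\log_3x$. By the standard estimate for smooth numbers \cite{Gr}, the number of $v$ with no prime factor above $z$ is at most $3Hu^{-(1+o(1))u}=H(\log x)^{-4+o(1)}=o(\LL)$.

Every remaining $v$ has the form $m\ell$, where $\ell>x$ is prime and $m\le3H/x\le M$. Let $\mathcal R$ be the set of primes $p\le z$, $p\ne p_0$, with $s\not\equiv b_p\bmod p$. By \eqref{eq:v}, every prime factor of $m$ lies in $\mathcal R\cup\{p_0\}$. For fixed $m$, the number $\ell\le3H/m$ avoids the zero class modulo each $p\le\sqrt x$. It also avoids a nonzero class modulo each $p\in\mathcal R$ with $p\nmid m$. By Brun's upper bound sieve \cite[Theorem 2.2]{HR}, the number of such $\ell$ is
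\[
\ll\frac H{m\log x}\prod_{p\in\mathcal R,\ p\nmid m}\Bigl(1-\frac1p\Bigr)\le\frac H{\phi(m)\log x}\prod_{p\in\mathcal R}\Bigl(1-\frac1p\Bigr).
\]
The sum of $1/\phi(m)$ over the possible $m$ is $\ll\prod_{p\in\mathcal R,\,p\le M}(1-1/p)^{-1}$. By \eqref{eq:s} and Mertens' theorem, the number of remaining $v$ is therefore
\[
\ll\frac H{\log x}\prod_{p\in\mathcal R,\ p>M}\Bigl(1-\frac1p\Bigr)\ll\frac{H\log M}{\log x\log z}\ll\frac{H(\log_2x)^2}{(\log x)^2\log_3x}\ll c\LL .
\]
Taking $c$ to be a small multiple of $c_1$ completes the proof. \qed

\section{A lower bound}\label{S6}

Assume the hypotheses of Theorem \ref{T1}, and write $H_0=Cqe^{(4+\epsilon)m}$. We show that the number of strings in $(X,3X]$ satisfying \eqref{eq:string} is at least
\begin{equation}\label{eq:count}
\max\bigl\{X^{1-\epsilon},\ X(\log X)^{-\exp(C'(m+H_0/\log X))}\bigr\},
\end{equation}
where $C'$ depends only on $\epsilon$.

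We first count the good $n$ in Proposition \ref{P1}. Put $W=w\Lambda_F^2$. By \eqref{eq:pos} and \eqref{eq:Z}, the sum of $W(n)$ over good $n\in(X,2X]$ is at least $X\LL^{-2k}/(k^2Q)$. Let $D_\UU(n)$ be the number of $d\in\D$ with $d\le X^{3/10}$ that divide $\prod_{h\in\UU}(n+h)$. In all three cases $F$ has level $0.26$, so \eqref{eq:half} gives
\[
W(n)^{1/2}\le\one_{n\equiv b\bmod Q}\,\LL^{O(J)}\sum_{|\UU|\le J}D_\UU(n).
\]
Sorting triples of divisors by their least common multiple, we find that
\[
\sum_{\substack{X<n\le2X\\n\equiv b\bmod Q}}D_\UU(n)^3\le\sum_{d\in\D,\ d\le X^{9/10}}(7J)^{\omega(d)}\frac{2X}{Qd}\le\frac{2X}Q\prod_{p\le X}\Bigl(1+\frac{7J}p\Bigr)\le\frac XQ\LL^{O(J)}.
\]
Hence $\sum_{X<n\le2X}W(n)^{3/2}\le X\LL^{O(J)}/Q$. By H\"older's inequality, the number of good $n$ is at least
\begin{equation}\label{eq:good}
X\LL^{-O(J)}/Q .
\end{equation}
A given string arises from at most $\LL^2$ values of $n$. Since $Q\le X^\delta$ and $J\le\LL^{1-\eta/2}$, we get the first bound in \eqref{eq:count}.

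For the second, take $\h$ as in the proof of Theorem \ref{T1}, and apply Proposition \ref{P1} directly with $Q=q$, $b=a$ and $H=\max(H_0,\LL)$. By the upper bound sieve, \eqref{Q3} holds with some $1\le\lambda\ll1+H_0/\LL$. If $\lambda\le c_1\log\LL$ and $k\le\LL^{1-\eta}$, then \eqref{eq:J} gives $\log J\ll_\epsilon m+H_0/\LL$, and the bound follows from \eqref{eq:good}. Otherwise $m+H_0/\LL\gg_\epsilon\log\LL$, and the second term in \eqref{eq:count} is less than $1$ if $C'$ is large.

When $q\ge(\log X)^{1/2}$ and $H_0\le\log X$, the bound \eqref{eq:count} is at least $X/q^{\exp(O_\epsilon(m))}$. This has the same shape as Maynard's bound \cite[Theorem 3.3]{M2} for $q\le(\log X)^{1-\epsilon}$.

\section{Concluding remarks}

One expects every reduced class modulo $q$ to contain consecutive primes in $(X,3X]$ at distance exactly $\operatorname{lcm}(2,q)$, for all $q\le(\log X)^{2-\epsilon}$. We have not proved this. For $q=2$ it is a form of the twin prime conjecture, and at the top of the range it would give gaps almost as long as those conjectured by Cram\'er. Theorem \ref{T2} comes within a factor $4$ of the expected distance for almost all prime moduli, and Theorem \ref{T1} reaches the order of the longest known gaps.

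For a single fixed $q$ and $m$, the constants $246$ and $4$ in Theorem \ref{T1} are not the best known. The smaller values in \cite{Po,St,O3,As} use the distribution of primes to moduli beyond $X^{1/2}$. To use them here, one would need versions of those estimates that save a power of $X$ once the characters of small conductor are removed, as \eqref{eq:LS} does.

\begin{thebibliography}{99}

\bibitem{BF} R. Baker and T. Freiberg, `Limit points and long gaps between primes', \emph{Q. J. Math.} \textbf{67} (2016), 233--260.

\bibitem{BFM} W. D. Banks, T. Freiberg and J. Maynard, `On limit points of the sequence of normalized prime gaps', \emph{Proc. London Math. Soc. (3)} \textbf{113} (2016), 515--539.

\bibitem{BFT} W. D. Banks, T. Freiberg and C. L. Turnage-Butterbaugh, `Consecutive primes in tuples', \emph{Acta Arith.} \textbf{167} (2015), 261--266.

\bibitem{Da} H. Davenport, \emph{Multiplicative number theory}, 3rd edn (Springer, New York, 2000).

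\bibitem{F1} T. Freiberg, `Strings of congruent primes in short intervals', arXiv:1005.4703, 2010.

\bibitem{F2} T. Freiberg, `A note on the theorem of Maynard and Tao', arXiv:1311.5319, 2013.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Opera de cribro} (American Mathematical Society, Providence, 2010).

\bibitem{Ga} P. X. Gallagher, `A large sieve density estimate near $\sigma=1$', \emph{Invent. Math.} \textbf{11} (1970), 329--339.

\bibitem{GPY} D. A. Goldston, J. Pintz and C. Y. Y{\i}ld{\i}r{\i}m, `Primes in tuples I', \emph{Ann. of Math. (2)} \textbf{170} (2009), 819--862.

\bibitem{As} GPT-6 Astra (OpenAI), prompted by R. Sharifi, `A fixed-profile proof for prime gaps of at most 182', Preprint, 2026.

\bibitem{Gr} A. Granville, `Smooth numbers: computational number theory and beyond', \emph{Algorithmic number theory}, MSRI Publications \textbf{44} (Cambridge University Press, 2008), 267--323.

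\bibitem{GT} B. Green and T. Tao, `The primes contain arbitrarily long arithmetic progressions', \emph{Ann. of Math. (2)} \textbf{167} (2008), 481--547.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods} (Academic Press, London, 1974).

\bibitem{Ma} H. Maier, `Chains of large gaps between consecutive primes', \emph{Adv. Math.} \textbf{39} (1981), 257--269.

\bibitem{M1} J. Maynard, `Small gaps between primes', \emph{Ann. of Math. (2)} \textbf{181} (2015), 383--413.

\bibitem{M2} J. Maynard, `Dense clusters of primes in subsets', \emph{Compos. Math.} \textbf{152} (2016), 1517--1554.

\bibitem{Me} J. Merikoski, `Limit points of normalized prime gaps', \emph{J. London Math. Soc. (2)} \textbf{102} (2020), 99--124.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, `The exceptional set in Goldbach's problem', \emph{Acta Arith.} \textbf{27} (1975), 353--370.

\bibitem{O1} OpenAI, `Improved long gaps between primes', Preprint, 2026, \url{https://github.com/openai/LongGapsBetweenPrimes}.

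\bibitem{O3} OpenAI, `Improved short gaps between primes', Preprint, 2026.

\bibitem{O2} OpenAI, `Positive lower density of large prime gaps', Preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Pi} J. Pintz, `On the distribution of gaps between consecutive primes', arXiv:1407.2213, 2014.

\bibitem{Po} D. H. J. Polymath, `Variants of the Selberg sieve, and bounded intervals containing many primes', \emph{Res. Math. Sci.} \textbf{1} (2014), Art. 12.

\bibitem{Ra} A. Radomskii, `Additive complements to the primes and large gaps between Romanoff numbers', arXiv:2610.14127, 2026.

\bibitem{Sh} D. K. L. Shiu, `Strings of congruent primes', \emph{J. London Math. Soc. (2)} \textbf{61} (2000), 359--373.

\bibitem{St} J. Stadlmann, `Bounded gaps between primes', arXiv:2608.31126, 2026.

\end{thebibliography}

\end{document}
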